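\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Reflected Brownian motion in infinite dimensions]{Reflected Brownian motion in an infinite-dimensional orthant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This work develops an existence and uniqueness theory for semimartingale reflected Brownian motions (SRBMs) in the orthant $\R_+^V$. Here $V$ is a finite or infinite graph of subexponential growth, and the reflection and covariance matrices have finite range. No contraction or monotonicity is assumed. The following results are established: (i) an SRBM with boundary terms of Brownian order exists from every initial state if and only if the reflection matrix is uniformly completely-$\cS$, and this is equivalent to a dimension-free oscillation inequality for the Skorokhod problem; (ii) local marginals of the SRBM are exponentially close in total variation to those of a finite subsystem, provided the initial state is not too small on the boundary of the subsystem; (iii) uniqueness in law, the strong Markov property and an invariance principle hold on an explicit set of states, which every SRBM enters immediately.

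In contrast with finite dimensions, a restriction on the initial state is necessary. On $\Z^\nu$, $\nu\ge2$, a radially non-increasing initial state gives uniqueness in law for all uniformly completely-$\cS$ data if and only if it does not decay exponentially. Uniqueness can fail even when every finite subsystem has a Lipschitz continuous Skorokhod map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}

A reflected Brownian motion in an orthant is a non-negative process of the form $Z=z+X+RY$. Here $X$ is a Brownian motion, $R$ is the reflection matrix, and $Y_i$ is a non-decreasing process that increases only when $Z_i=0$. Such processes describe queueing networks in heavy traffic, with one coordinate for each station.

In finite dimensions they can be studied in two ways. The pathwise approach writes $Z$ as the image of $z+X$ under the Skorokhod map \cite{dupish,harrei}, or under the extended Skorokhod map of Ramanan \cite{ram}. It is effective when that map is Lipschitz continuous. The weak approach gives a complete answer for semimartingales. By the theorems of Reiman and Williams \cite{reiwil} and Taylor and Williams \cite{taywil}, the process exists from every initial state if and only if $R$ is completely-$\cS$, and it is then unique in law. This generality is needed for multiclass networks. It lies beyond the pathwise approach, since pathwise uniqueness can fail already in the quadrant \cite{basbur}.

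Both approaches depend on the dimension. Lipschitz constants can grow exponentially with the number of stations. The basic bounds on $Y$ are proved by induction on the dimension \cite{berelk,wil} or by a finite covering of the boundary \cite{ram}, and the proof of uniqueness in \cite{taywil} is also inductive. These arguments therefore do not show whether a station in a large network is insensitive to distant stations, or whether an infinite network is well defined. The goal of this paper is to answer these questions for locally interacting systems, with no restriction on the signs or sizes of the interactions beyond the one that is necessary for existence.

\begin{ass}{\bf (Local Data)}\label{as-data}
$V$ is the vertex set of a connected graph with distance $d$. Its closed balls satisfy $|B(i,r)|\le\Phi(r)$, where $\Phi$ is non-decreasing and $r^{-1}\log\Phi(r)\to0$. The matrices $R$ and $\Sigma=\Sigma^T$ and the vector $\mu$ are indexed by $V$, and for some $b\ge1$ the following properties hold:
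\begin{enumerate}
\item $R_{ij}=\Sigma_{ij}=0$ if $d(i,j)>1$;
\item $R_{ii}=1$, $|R_{ij}|\le b$ and $|\mu_i|\le b$;
\item $b^{-1}|v|^2\le\langle v,\Sigma v\rangle\le b|v|^2$ for finitely supported $v$.
\end{enumerate}
\end{ass}

This assumption is in force throughout. It covers data of any finite range $\rho$ on $\Z^\nu$, by joining sites whose $\ell^1$-distance is at most $\rho$. It also covers finite networks, and none of our constants will depend on $|V|$.

\begin{defn}{\bf (Skorokhod Problem and SRBM)}\label{def-sp}
Let $I\subseteq V$, and let $\psi_i$, $i\in I$, be continuous functions. The pair $(\phi,y)$ solves the Skorokhod problem (SP) on $I$ for $\psi$ if $y_j\equiv0$ for $j\notin I$, and for all $i\in I$ and $t\ge0$:
\begin{enumerate}
\item $\phi_i(t)=\psi_i(t)+(Ry)_i(t)\ge0$;
\item $y_i$ is continuous and non-decreasing, and $y_i(0)=0$;
\item $\int\ind_{\{\phi_i>0\}}\,dy_i=0$;
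\item $\sum_j e^{-\theta d(i,j)}y_j(t)<\infty$ for every $\theta>0$.
\end{enumerate}
An SRBM on $I$ starting from $z$ consists of an $\{\cF_t\}$-Brownian motion $X=(X_i)_{i\in V}$, with $X(0)=0$, drift $\mu$ and covariance $\Sigma$, and an $\{\cF_t\}$-adapted pair $(Z,Y)$ that a.s.\ solves the SP on $I$ for $z+X$.
\end{defn}

Property 4 is vacuous when $I$ is finite. It plays the role of Tychonoff's growth condition for the heat equation. Without it, for $(Ry)_i=y_i-y_{i-1}/2$ on $\Z$, the zero input would admit the solution $y_i(t)=2^{-i}t$.

Let $R_I$ denote the principal submatrix of $R$ indexed by $I$. A finite matrix is completely-$\cS$ if for every $I$ there exists $u\ge0$ with $R_Iu>0$. We use the following quantitative version of this condition.

\begin{defn}{\bf (Uniformly Completely-$\cS$ Matrices)}\label{def-ucs}
$R$ is uniformly completely-$\cS$, with constant $\kappa<\infty$, if for every finite non-empty $I\subseteq V$ there exists $u\in[0,\kappa]^I$ such that $(R_Iu)_i\ge1$ for all $i\in I$.
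\end{defn}

For example, this holds if the negative entries in each row sum to at least $-1+c$ for some $c>0$, however large the positive entries are. It also holds if $R$ is uniformly positive definite (see Remark \ref{rem-pd}).

\subsection{Main Results and Outline of the Paper}

For an interval $J=[s,t]$, we write $y(J)\doteq y(t)-y(s)$, and we let
\[ D(f,J)\doteq\sup_{s\le u\le v\le t}[f(u)-f(v)] \]
be the largest decrease of the function $f$ on $J$. The first main result characterises existence.

\begin{theorem}\label{th-main1}
The following properties are equivalent.
\begin{enumerate}
\item $R$ is uniformly completely-$\cS$.
\item $R^T$ is uniformly completely-$\cS$.
\item There exists $C<\infty$ such that every solution to the SP on every finite set $I$ satisfies $\max_{i\in I}y_i(J)\le C\max_{i\in I}D(\psi_i,J)$ for all $J$.
\item There exists $C<\infty$ such that for every $z\in\R_+^V$ there is an SRBM on $V$ starting from $z$ with $\E[Y_i(t)]\le C\sqrt t$ for all $i\in V$ and $t\le1$.
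\end{enumerate}
\end{theorem}

The second result concerns uniqueness. Let $\partial I$ be the set of sites outside $I$ that have a neighbour in $I$, and fix a site $o\in V$.

\begin{defn}{\bf (Shielded States)}
A state $z\in\R_+^V$ is shielded if for every $\varepsilon>0$ there exist arbitrarily large integers $r$ and sets $I$ such that
\[ B(o,r)\subseteq I\subseteq B(o,2r)\qquad\mbox{and}\qquad z_j\ge e^{-\varepsilon r}\ \mbox{ for all }j\in\partial I. \]
\end{defn}

Nothing is required of $z$ away from these boundaries. Every state is shielded if $V$ is finite. On $\Z^\nu$, an i.i.d.\ state is a.s.\ shielded if $\P(z_o=0)$ is below the site percolation threshold of the graph, because subcritical clusters have exponentially decaying radii \cite{aizbar}.

\begin{theorem}\label{th-main2}
Suppose $R$ is uniformly completely-$\cS$ with constant $\kappa$. Then the following properties hold.
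\begin{enumerate}
\item There exist $C,\gamma\in(0,\infty)$, depending only on $(\Phi,b,\kappa)$, with the following property. Let $A\subseteq I$ be finite sets, let $0\le r\le d(A,V\setminus I)$, and suppose $z_j\ge a$ for $j\in\partial I$, where $a\in(0,1]$. Consider any SRBM on $V$ and the SRBM on $I$, both starting from $z$. Then the two laws of $(Z_i,Y_i)_{i\in A}$ on $[0,T]$ differ in total variation by at most
\begin{equation}\label{eq-local}
 C|A|\,e^{CT}\left(\frac{\log(3+|\partial I|)}{a}\right)^{C}e^{-\gamma r}.
\end{equation}
\item If $z$ is shielded, then the law of $(X,Y,Z)$ is the same for all SRBMs on $V$ starting from $z$.
\item For every SRBM on $V$, whatever its initial state, a.s.\ $Z(t)$ is shielded for all $t>0$. The laws in property 2 define a strong Markov process on the set of shielded states.
\item Suppose pathwise uniqueness holds on every finite $I$, from every initial state. Then from every shielded state the SRBM on $V$ is pathwise unique and adapted to the filtration of $X$.
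\end{enumerate}
\end{theorem}

The estimate (\ref{eq-local}) is also informative for finite networks. If $z\ge a$, the law of one coordinate over a fixed time interval is determined, up to an error $\varepsilon$, by a ball of radius $O(\log(1/\varepsilon))$, whatever the size of the network. Together with Theorem \ref{th-limit}, property 2 gives an invariance principle in which the number of stations may grow at an arbitrary rate.

In finite dimensions, uniqueness in law holds from every point of the orthant. The third result shows that this is false in infinite dimensions. Here $|i|$ is the $\ell^1$-norm of $i\in\Z^\nu$.

\begin{theorem}\label{th-main3}
Let $V=\Z^\nu$ with $\nu\ge2$, let $\mu=0$, let $\Sigma$ be the identity, and let $\lambda>0$. There exists a periodic, finite-range, uniformly completely-$\cS$ matrix $R$ with the following properties.
\begin{enumerate}
\item For every finite $I$, the SP on $I$ has a unique solution for each input with $\psi(0)\ge0$, and the Skorokhod map is Lipschitz continuous.
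\item From every $z\in\R_+^V$ with $\sup_iz_ie^{\lambda|i|}<\infty$, there start two SRBMs $Z^+$ and $Z^-$ on $V$ that are adapted to the filtration of $X$ and have different laws.
\end{enumerate}
\end{theorem}

Thus the exponential scale in the definition of a shielded state is sharp.

\begin{cor}\label{cor-sharp}
Let $\nu\ge2$, let $f:\Z_+\to\R_+$ be non-increasing, and set $z_i=f(|i|)$ for $i\in\Z^\nu$. The SRBM starting from $z$ is unique in law for all finite-range data with uniformly completely-$\cS$ reflection matrix if and only if $\limsup_{u\to\infty}u^{-1}\log f(u)=0$.
\end{cor}

\begin{proof}
If the upper limit is zero and the range is $\rho$, then $z$ is shielded. Indeed, take $I=B(0,r)$ with $r=\lfloor u/\rho\rfloor-1$, along a sequence of values of $u$ that attains the upper limit. Otherwise $f$ decays exponentially and Theorem \ref{th-main3} applies.
\end{proof}

The main difficulty in Theorem \ref{th-main2} is that two solutions driven by the same noise cannot be compared directly. We show instead that the noise alone identifies sites at which \emph{every} solution is positive during a given short time interval, and that the remaining sites do not percolate. The system then splits into finite pieces, to which the Taylor--Williams theorem applies. The admissible intervals near time $t\le1$ have length proportional to $t$, so influence travels at a bounded speed in the variable $\log t$. Since time zero corresponds to $\log t=-\infty$, information can arrive from infinity if the initial state is small enough. Theorem \ref{th-main3} shows that this does happen, by making the boundary terms run an error-correcting cellular automaton in logarithmic time.

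The paper is organised as follows. Section \ref{sec-det} contains the deterministic theory. Section \ref{sec-exi} completes the proof of Theorem \ref{th-main1}. Theorems \ref{th-main2} and \ref{th-main3} are proved in Sections \ref{sec-uni} and \ref{sec-non}, respectively.

\subsection{Relation to Some Prior Work}

For finite $V$, with constants that depend on the dimension, Theorem \ref{th-main1} goes back to \cite{berelk,cot,reiwil,taywil}, and the invariance principle is due to Williams \cite{wil}. We use the theorem of \cite{taywil} for finite subsystems.

Earlier results in high or infinite dimensions rely on additional structure. Banerjee and Brown \cite{banbro} obtain dimension-free local convergence to stationarity for a class of Harrison--Reiman matrices. Clarke, Pang and Wu \cite{cpw1,cpw2} solve an SP in $L^1$ whose reflection operator is the identity minus a positive operator of spectral radius less than one. Atar \cite{ata} proves a mean-field limit throughout the completely-$\cS$ range when all off-diagonal entries are equal, and under a contraction condition when they are random. Infinite systems of competing Brownian particles are studied in \cite{bbr,sar}. Their reflection matrices are tridiagonal and order preserving. They are not uniformly completely-$\cS$, so those results and ours cover different models. We are not aware of an earlier infinite-dimensional version of the Taylor--Williams theorem. The non-semimartingale processes of \cite{ram} are not treated here.

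Several of our tools have precedents. The construction of an infinite system from finite clusters over short time intervals is due to Harris \cite{har}. Related ideas are used for Brownian hard balls in \cite{tan} and for chains of collisions in \cite{bbr}. The exponential weights in Lemma \ref{lem-static} are the device of Combes and Thomas \cite{comtho}. The use of the constraining term as a clock, as in Lemma \ref{lem-step}, appears in the work of Kurtz \cite{kur91}. Section \ref{sec-non} relies on the stability theorem of Toom \cite{too}.

\subsection{Notation}

We set $\Delta\doteq\Phi(1)$ and write $y_U=(y_i)_{i\in U}$. Unless stated otherwise, $C$ denotes a finite constant that depends only on $(\Phi,b,\kappa)$ and may change from line to line. Spaces of paths indexed by $V$ carry the product topology. Filtrations are taken to be right-continuous. When conditioning, we regard $(X,Y)$ as the coordinate process on its path space, which is Polish.

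\section{Properties of the Skorokhod Problem on a Graph}\label{sec-det}

In Section \ref{subs-static} we express Definition \ref{def-ucs} as an exponentially weighted inequality for vectors. In Section \ref{subs-osc} we transfer that inequality to paths.

\subsection{Uniformly Completely-$\cS$ Matrices}\label{subs-static}

Let $P$ be either $R$ or $R^T$. Consider the following two conditions, each imposed on all finitely supported $y\in\R_+^V$:
\begin{gather}
 \sum_iy_i\le\kappa\sum_{i:\,y_i>0}(Py)_i^+, \label{eq-l1}\\
 (Py)_i\le1\mbox{ whenever }y_i>0\quad\Longrightarrow\quad\max_iy_i\le\kappa'. \label{eq-linf}
\end{gather}

\begin{lemma}{\bf (Weighted Inequality)}\label{lem-static}
The following properties hold.
\begin{enumerate}
\item If $P^T$ is uniformly completely-$\cS$ with constant $\kappa$, then $P$ satisfies (\ref{eq-l1}).
\item If $P$ satisfies (\ref{eq-l1}), then there exists $\theta_0=\theta_0(\Phi,b,\kappa)>0$ such that for all $k\in V$ and finitely supported $y\ge0$,
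\begin{equation}\label{eq-weight}
 y_k\le2\kappa\sum_{i:\,y_i>0}e^{-\theta_0d(k,i)}(Py)_i^+.
\end{equation}
In particular, (\ref{eq-linf}) holds with $\kappa'=2\kappa\sum_{r\ge0}\Phi(r)e^{-\theta_0r}$.
\item If $P$ satisfies (\ref{eq-linf}), then $P$ is uniformly completely-$\cS$ with constant $\kappa'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be the support of $y$, and choose $u\in[0,\kappa]^I$ with $P_I^Tu\ge1$. Then $\sum_iy_i\le\langle y,P_I^Tu\rangle=\langle P_Iy,u\rangle$, which gives property 1.

For property 2, choose $\theta_0$ so that $\kappa b\Delta(e^{\theta_0}-1)=1/2$, and set $w_i=e^{-\theta_0d(k,i)}$. Since $|w_i-w_j|\le(e^{\theta_0}-1)w_j$ for neighbours $i$ and $j$, the coordinatewise product $wy$ satisfies
\[ (P(wy))_i\le w_i(Py)_i+b(e^{\theta_0}-1)\sum_{j\in B(i,1)}w_jy_j. \]
Applying (\ref{eq-l1}) to $wy$, we obtain
\[ \sum_iw_iy_i\le\kappa\sum_{i:\,y_i>0}w_i(Py)_i^++\frac12\sum_iw_iy_i, \]
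and (\ref{eq-weight}) follows.

For property 3, let $\Pi$ be the nearest-point projection onto the cube $[0,\kappa'+1]^I$. By Brouwer's theorem, the map $u\mapsto\Pi(u+1-P_Iu)$ has a fixed point $u$. This point satisfies $(P_Iu)_i\le1$ if $u_i>0$, and $(P_Iu)_i\ge1$ if $u_i<\kappa'+1$. The first fact and (\ref{eq-linf}) give $u\le\kappa'$. The second then gives $P_Iu\ge1$.
\end{proof}

The lemma proves that properties 1 and 2 of Theorem \ref{th-main1} are equivalent. It also shows that if $R$ is uniformly completely-$\cS$ with constant $\kappa$, then $R$ itself satisfies (\ref{eq-weight}), with $\kappa$ and $\theta_0$ replaced by constants $\kappa_1$ and $\theta_1$ that depend only on $(\Phi,b,\kappa)$.

\begin{remark}\label{rem-pd}
Suppose $\langle y,Ry\rangle\ge c|y|^2$ for some $c>0$ and all finitely supported $y$. For small $\theta_0$, the same weights give $c|wy|^2\le\sum_iw_i^2y_i(Ry)_i+\frac c2|wy|^2$. Under the hypothesis of (\ref{eq-linf}), this yields $|wy|\le2|w|/c$. Hence $R$ is uniformly completely-$\cS$.
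\end{remark}

\subsection{A Dimension-Free Oscillation Inequality}\label{subs-osc}

For use in the invariance principle, we allow small perturbations of the SP, as in \cite{wil}. Given $\delta\ge0$ and a c\`adl\`ag input $\psi$, we call $(\phi,y)$ a \emph{$\delta$-solution} on $I$ if Definition \ref{def-sp} holds with two changes: $y_i$ is c\`adl\`ag with jumps of size at most $\delta$, and $\int\ind_{\{\phi_i>\delta\}}dy_i=0$. In Lemma \ref{lem-step} and Theorem \ref{th-osc}, $R$ is uniformly completely-$\cS$ with constant $\kappa$.

\begin{lemma}{\bf (Local Estimate)}\label{lem-step}
For an integer $L\ge1$, let $\rho_L\doteq2\kappa_1b\Delta e^{-\theta_1L}$. There exists $C_L<\infty$, depending only on $(L,\Phi,b,\kappa)$, such that for every $\delta$-solution on a set $I$, every interval $J$ and every site $k$,
\[ y_k(J)\le2\rho_L\sum_{j\in B(k,L+1)}y_j(J)+C_L\sum_{i\in B(k,L)\cap I}[D(\psi_i,J)+\delta]. \]
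\end{lemma}

\begin{proof}
Write $B=B(k,L)$, $B'=B(k,L+1)$, $J=[s,t]$ and $S=\sum_{j\in B'}y_j(J)$. We may assume $S>0$. Fill in the jumps of the curve $u\mapsto[y_{B'}(u)-y_{B'}(s)]/S$, $u\in J$, by line segments, and parametrise the result by $\ell^1$-arclength. This gives $f:[0,1]\to\R_+^{B'}$ with non-decreasing coordinates and $\sum_jf_j(p)=p$. For $i\in B$, define
\[ g_i(p)\doteq(Rf)_i(p)-\min_{p'\le p}(Rf)_i(p'). \]
If $i\in I$, $s\le u\le v\le t$ and $\phi_i(v)\le\delta$, then
\[ (Ry)_i(v)-(Ry)_i(u)=\phi_i(v)-\phi_i(u)+\psi_i(u)-\psi_i(v)\le\delta+D(\psi_i,J). \]
The condition $\phi_i(v)\le\delta$ holds for $dy_i$-a.e.\ $v$. Moreover, each point on a filled segment is within $\delta/S$ of the endpoint of the segment in every coordinate. Consequently,
\begin{equation}\label{eq-comp}
 \int_0^1g_i\,df_i\le\frac{D(\psi_i,J)+(1+2b\Delta)\delta}{S}\qquad\mbox{for }i\in B\cap I.
\end{equation}
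For $i\in B\setminus I$ the integral vanishes, since $f_i\equiv0$.

Suppose the lemma is false. Then for each $n$ there is a counterexample to the inequality with $C_L=n$, possibly with its own graph and matrix. Its curve satisfies $f^n_k(1)>2\rho_L$. Since $y_k(J)\le S$, the right-hand side of (\ref{eq-comp}) is $O(1/n)$. Passing to a subsequence, we may assume that the rooted graphs $B'$ coincide, that the matrix entries converge, and that $f^n\to f$ uniformly. The limit matrix, again denoted by $R$, satisfies (\ref{eq-weight}) at the site $k$, with constants $\kappa_1$ and $\theta_1$, for vectors supported in $B$. The limit curve is Lipschitz, and $\int g_i\,df_i=0$ for $i\in B$.

For a.e.\ $p$, the vector $x=f'(p)$ therefore satisfies $x\ge0$, $\sum_jx_j=1$ and $g_i(p)x_i=0$ for $i\in B$. If $i\in B$ and $x_i>0$, then $(Rf)_i$ is at its running minimum at $p$, so $(Rx)_i\le0$. Hence
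\[ (R(x\ind_B))_i\le b\sum_{j\in B(i,1)\setminus B}x_j, \]
and the sum is empty unless $d(k,i)=L$. Applying (\ref{eq-weight}) to $x\ind_B$ gives $x_k\le\rho_L$. Integrating over $p$, we obtain $f_k(1)\le\rho_L$, which contradicts $f_k(1)\ge2\rho_L$.
\end{proof}

\begin{theorem}{\bf (Oscillation Inequality)}\label{th-osc}
There exist $C,\theta\in(0,\infty)$, depending only on $(\Phi,b,\kappa)$, such that every $\delta$-solution on every $I\subseteq V$ satisfies
\begin{equation}\label{eq-osc}
 y_i(J)\le C\sum_{j\in I}e^{-\theta d(i,j)}[D(\psi_j,J)+\delta]\qquad\mbox{for all $i$ and $J$.}
\end{equation}
\end{theorem}

\begin{proof}
Since $\Phi$ grows subexponentially, we can fix $L$ with $\rho_L\Phi(L+1)\le1/8$. Let $\theta=(\log2)/(L+1)$ and $w_k=e^{-\theta d(i,k)}$. Then $\sum_{k\in B(j,L+1)}w_k\le2\Phi(L+1)w_j$. Multiplying the inequality of Lemma \ref{lem-step} by $w_k$ and summing over $k$, we obtain
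\[ \sum_kw_ky_k(J)\le\frac12\sum_jw_jy_j(J)+2C_L\Phi(L+1)\sum_{j\in I}w_j[D(\psi_j,J)+\delta]. \]
The left-hand side is finite by property 4 of the SP, and (\ref{eq-osc}) follows.
\end{proof}

In particular, property 1 of Theorem \ref{th-main1} implies property 3. For the converse, let $y\ge0$ have finite support $I$, and suppose $(Ry)_i\le1$ on $I$. The pair $(0,ty)$ solves the SP on $I$ for $\psi(t)=-tRy$, and $D(\psi_i,[0,1])\le1$. Thus property 3 implies (\ref{eq-linf}) for $R$, and Lemma \ref{lem-static} gives property 1.

\section{Existence of Reflected Brownian Motions}\label{sec-exi}

In Section \ref{subs-lim} we construct SRBMs on $V$ as limits of finite systems. In Section \ref{subs-nec} we show that the uniform condition is necessary.

\subsection{Limits of Finite Systems}\label{subs-lim}

Suppose $R$ is uniformly completely-$\cS$. We use the following result \cite[Theorem 1.3]{taywil}.

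\begin{theorem}{\bf (Taylor--Williams)}\label{th-tw}
In a finite-dimensional orthant, with a completely-$\cS$ reflection matrix and a non-degenerate covariance, an SRBM exists from every initial state. The law of $(Z,Y)$ is unique and depends continuously on the initial state.
\end{theorem}

For finite $I$, it follows that an SRBM on $I$ exists in the sense of Definition \ref{def-sp}, and that the joint law $\Q^I_z$ of $Y$ and the \emph{whole} of $X$ is unique and Borel in $z$. To see this, apply the theorem on a finite set $I'\supseteq I$, with the direct sum of $R_I$ and an identity matrix. This determines the law of $(X_{I'},Y_I)$. These laws are consistent as $I'$ increases, and Kolmogorov's extension theorem gives $\Q_z^I$.

\begin{theorem}{\bf (Invariance Principle)}\label{th-limit}
Let $I_n$ be finite sets that increase to $V$, and let $\delta_n\to0$. Let $z^n\to z$ and $R^n\to R$ coordinatewise, where the $R^n$ satisfy Assumption \ref{as-data} and Definition \ref{def-ucs} with common constants. Let $(Z^n,Y^n)$ be a random $\delta_n$-solution on $I_n$, with matrix $R^n$, for $z^n+X^n$. Suppose the following conditions hold.
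\begin{enumerate}
\item Every finite set of coordinates of $X^n$ converges in law to the same coordinates of $X$, and $\sup_{n,i}\E[\sup_{u\le t}|X^n_i(u)|]<\infty$ for each $t$.
\item There are martingales $M^n_i$, for a filtration to which $(X^n,Y^n)$ is adapted, such that for each $i$ and $t$ the variables $M^n_i(t)$ are uniformly integrable and $X^n_i(t)-\mu_it-M^n_i(t)\to0$ in probability.
\end{enumerate}
Then $(X^n,Y^n,Z^n)$ is tight, and every limit point is an SRBM on $V$ starting from $z$. If $z$ is shielded, the whole sequence converges in law.
\end{theorem}

\begin{proof}
By (\ref{eq-osc}), the modulus of continuity of $Y_i^n$ on $[0,T]$ is bounded by $C\delta_n$ plus an exponentially weighted sum of the moduli of the $X^n_j$. By condition 1, the terms with $d(i,j)>L$ have a total expectation that tends to zero as $L\to\infty$, uniformly in $n$. The finitely many remaining $X_j^n$ converge to continuous processes. Thus the sequence is tight and its limit points are continuous.

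By the Skorokhod representation, we may assume that along a subsequence each coordinate converges a.s., uniformly on compact intervals. Properties 1 and 2 of the SP pass to the limit. So does the identity $\int_0^t(Z_i^n-\delta_n)^+dY_i^n=0$, which gives property 3. By (\ref{eq-osc}) and Fatou's lemma, $\sup_i\E[Y_i(t)]<\infty$, which gives property 4. By condition 2, each $X_i(t)-\mu_it$ is a martingale for the filtration of $(X,Y)$. L\'evy's characterisation then shows that $X$ is a Brownian motion for that filtration. The last assertion follows from Theorem \ref{th-main2}(2), whose proof does not use it.
\end{proof}

Applying the theorem to the laws $\Q_z^{I_n}$ yields an SRBM on $V$. Since $\E[D(X_j,[0,t])]\le C\sqrt t$ for $t\le1$, (\ref{eq-osc}) gives $\E[Y_i(t)]\le C\sqrt t$. Thus property 1 of Theorem \ref{th-main1} implies property 4.

\subsection{Necessity of the Uniform Condition}\label{subs-nec}

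\begin{proof}[Completion of the proof of Theorem \ref{th-main1}]
Suppose property 4 holds. In this proof, constants depend on $\Phi$, $b$ and the constant in that property. By Lemma \ref{lem-static}, it suffices to prove (\ref{eq-l1}) for $R^T$.

Let $v\ge0$ have finite support $I$. Take $z=0$ on $I$ and $z=N$ elsewhere, and let $\tau$ be the first time that $Z_j=0$ for some $j\in\partial I$. The bound on $\E[Y_j(1)]$ does not depend on $N$, so $\P(\tau\le1)\le1/2$ for large $N$.

Let $h(0)=h'(0)=0$ and $h''=\ind_{[0,a]}$, so that $0\le h'\le a$. For $i\in I$ and $t\le1$, the It\^o--Tanaka formula for $h(Z_i)$ gives
\[ \frac{\Sigma_{ii}}2\,\E\int_0^t\ind_{\{Z_i(s)\le a\}}ds\le a\Big(\E[Z_i(t)]+bt+b\sum_{j\in B(i,1)}\E[Y_j(t)]\Big). \]
The expected occupation time is therefore at most $C'a\sqrt t$ for some constant $C'$. With $a=\sqrt t/(4C')$, we deduce that
\[ \frac1t\int_0^t\E[Z_i(s\wedge\tau)]\,ds\ge a\Big(\frac12-\frac14\Big)=\frac{\sqrt t}{16C'}. \]
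On the other hand, $Y_j(s\wedge\tau)=0$ for $j\in\partial I$. Hence, for $s\le t$,
\[ \sum_iv_i\E[Z_i(s\wedge\tau)]\le bt\sum_iv_i+C\sqrt t\sum_{j\in I}(R^Tv)_j^+. \]
Choosing $t\le1$ with $b\sqrt t\le1/(32C')$ and combining the last two displays, we obtain (\ref{eq-l1}) for $R^T$.
\end{proof}

\section{Locality and Uniqueness}\label{sec-uni}

Throughout this section $R$ is uniformly completely-$\cS$. In Section \ref{subs-sparse} we confine the coordinates that can vanish to a sparse set determined by the noise. In Section \ref{subs-speed} we bound the resulting region of dependence. Theorem \ref{th-main2} is proved in Section \ref{subs-pf2}.

\subsection{Sparseness of the Active Sites}\label{subs-sparse}

A random subset $\cB$ of a countable set is said to be \emph{$\varepsilon$-sparse} if $\P(S\subseteq\cB)\le\varepsilon^{|S|}$ for every finite set $S$. We use two elementary facts.
\begin{enumerate}
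\item[(S1)] If $\varepsilon\le1$, a union of $m$ sets, each $\varepsilon$-sparse, is $m\varepsilon^{1/m}$-sparse. Indeed, there are $m^{|S|}$ ways to assign the points of $S$ to the sets, and each assignment gives some set at least $|S|/m$ points.
\item[(S2)] Suppose $\cB\subseteq V$ is $(2\Delta)^{-1}$-sparse. Then the probability that $\cB$ contains a self-avoiding path of $\ell$ sites starting in a given ball $B(i,1)$ is at most $2^{-\ell}$, since there are at most $\Delta^\ell$ such paths.
\end{enumerate}
Write $D_j(J)\doteq D(X_j,J)$.

\begin{lemma}\label{lem-exp}
There exists $C_0<\infty$ such that if $J$ has length at most $h\le1$ and $c_j\in[0,1]$, then
\[ \E\exp\Big(h^{-1/2}\sum_jc_jD_j(J)\Big)\le\exp\Big(C_0\sum_jc_j\Big). \]
\end{lemma}

\begin{proof}
Colour $V$ with $\Delta$ colours so that neighbours have different colours. The coordinates of $X$ of any one colour are independent. By the inequalities of H\"older and Jensen, the expectation is at most $\prod_j(\E\exp(\Delta h^{-1/2}D_j(J)))^{c_j/\Delta}$. The inner expectations are bounded uniformly in $j$, $J$ and $h$.
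\end{proof}

With $\theta$ as in (\ref{eq-osc}), define
\[ H_i(J)\doteq\sum_j\alpha_{ij}D_j(J),\qquad\alpha_{ij}\doteq C_1e^{-\theta d(i,j)}. \]
By Theorem \ref{th-osc}, we can fix $C_1\ge1$ so that every solution $(Z,Y)$ to the SP on any set $I$, for any input $z+X$, satisfies
\begin{equation}\label{eq-lower}
 Z_i(u)\ge Z_i(s)+X_i(u)-X_i(s)-H_i(J)\ge Z_i(s)-2H_i(J)
\end{equation}
for $i\in I$ and $u\in J=[s,t]$. Split $H_i=H_i^{\le L}+H_i^{>L}$ according to whether $d(i,j)\le L$, and set
\[ \sigma\doteq C_1\sum_{r\ge0}\Phi(r)e^{-\theta r},\qquad\sigma_L\doteq C_1\sum_{r>L}\Phi(r)e^{-\theta r}. \]
These constants bound the row and column sums of $(\alpha_{ij})$ and of its part with $d(i,j)>L$, respectively. Note that $\sigma_L$ decays exponentially in $L$.

The next lemma is the central estimate. Its proof gives each coordinate many independent chances, on separated time scales, to be lifted away from zero by its own noise.

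\begin{lemma}{\bf (Sparseness)}\label{lem-sparse}
There exists an integer $\Lambda=\Lambda(\Phi,b,\kappa)$ with the following property. For $t>0$, let $\delta(t)\doteq(t\wedge1)/(2\Lambda)$. There is a $(2\Delta)^{-1}$-sparse set $\cB(t)\subseteq V$, determined by the increments of $X$ on $[t-\Lambda\delta(t),t+\delta(t)]$, such that every solution to the SP on any set $I$, for any input $z+X$, satisfies
\[ Z_i(u)\ge\sqrt{\delta(t)}\qquad\mbox{for }i\in I\setminus\cB(t)\mbox{ and }u\in[t,t+\delta(t)]. \]
\end{lemma}

\begin{proof}
{\bf Step 1.} We claim that there exists $q>0$, independent of $L$, such that for every $i$ and every interval $J$ of length $h\le1$,
\begin{equation}\label{eq-q}
 \P\big(X_i(J)-H_i^{\le L}(J)\ge4\sqrt h\big)\ge q.
\end{equation}
The variable $\xi=X_i(J)-H_i^{\le L}(J)$ satisfies $\E|\xi|\le C\sqrt h$, and so $\P(\xi\ge-2C\sqrt h)\ge1/2$. Let $c=2C+4$, and add the drift $c/\sqrt h$ to $X_i$ on $J$. This increases $X_i(J)$ by $c\sqrt h$ and does not increase any $D_j(J)$. The event in (\ref{eq-q}) therefore has probability at least $1/2$ under the shifted law. It involves only the coordinates in $B(i,L)$. By the Cameron--Martin formula and Assumption \ref{as-data}(3), the density of their shifted law has second moment at most $e^{bc^2}$. The Cauchy--Schwarz inequality gives (\ref{eq-q}) with $q=e^{-bc^2}/4$.

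{\bf Step 2.} Let $L$, $N$ and $K\ge2$ be integers, to be chosen below. Set $\Lambda=K^{2N}$, $\delta=\delta(t)$ and $h_k=K^{2k}\delta$. For $1\le k\le N$, define
\[ J_k\doteq[t-h_k,t-h_{k-1}],\qquad J_k'\doteq[t-h_{k-1},t+\delta]. \]
Let $\cB(t)$ be the union of the three sets
\begin{align*}
 \cB^1&\doteq\{i:X_i(J_k)-H_i^{\le L}(J_k)<3\sqrt{h_k}\mbox{ for every }k\},\\
 \cB^2&\doteq\Big\{i:\sum_kh_k^{-1/2}H_i^{>L}(J_k)\ge1\Big\},\\
 \cB^3&\doteq\Big\{i:\sum_k2h_k^{-1/2}H_i(J_k')\ge1\Big\}.
\end{align*}
If $i\in I\setminus\cB(t)$, then $X_i(J_k)-H_i(J_k)\ge2\sqrt{h_k}$ for some $k$. The first inequality in (\ref{eq-lower}) gives $Z_i(t-h_{k-1})\ge2\sqrt{h_k}$. The second then gives $Z_i\ge\sqrt{h_k}\ge\sqrt\delta$ on $J_k'$, as required.

{\bf Step 3.} It remains to prove sparseness. Let $S$ be a finite set. It contains at least $|S|/\Phi(2L+1)$ sites whose mutual distances exceed $2L+1$, and these belong to $\cB^1$ independently. The intervals $J_k$ do not overlap and have lengths at least $3h_k/4$. Hence (\ref{eq-q}) gives
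\[ \P(S\subseteq\cB^1)\le(1-q)^{N|S|/\Phi(2L+1)}. \]
Next, let $c_j=\sigma_L^{-1}\sum_{i\in S:\,d(i,j)>L}\alpha_{ij}$, so that $c_j\le1$ and $\sum_jc_j\le|S|$. If $S\subseteq\cB^2$, then $\sum_kh_k^{-1/2}\sum_jc_jD_j(J_k)\ge|S|/\sigma_L$. Lemma \ref{lem-exp} and independence over $k$ give
\[ \P(S\subseteq\cB^2)\le\exp\big((C_0N-1/\sigma_L)|S|\big). \]
Finally, let $c_j=\sigma^{-1}\sum_{i\in S}\alpha_{ij}$. If $S\subseteq\cB^3$, then
\[ \frac1N\sum_k(2h_{k-1})^{-1/2}\sum_jc_jD_j(J_k')\ge\frac{K|S|}{3N\sigma}. \]
Since $J_k'$ has length at most $2h_{k-1}\le1$, Lemma \ref{lem-exp} and the convexity of the exponential function give
\[ \P(S\subseteq\cB^3)\le\exp\big((C_0-K/(3N\sigma))|S|\big). \]
Take $N=L\Phi(2L+1)$, which grows subexponentially in $L$. By choosing first $L$ and then $K$ large, we can make all three sets $\varepsilon$-sparse for any given $\varepsilon>0$. The lemma follows from (S1).
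\end{proof}

\subsection{The Region of Dependence}\label{subs-speed}

Fix $s\in(0,1]$, $T\ge1$ and a finite set $A$. Define $t_1\doteq s$ and $t_{n+1}\doteq t_n+\delta(t_n)$, and let $N$ now denote the first $n\ge1$ with $t_{n+1}\ge T$. The times grow geometrically until they exceed $1$, and linearly afterwards. Therefore
\begin{equation}\label{eq-N}
 N\le C(T+\log(1/s)).
\end{equation}
We define random sets backwards in time, starting from $A_{N+1}\doteq A$. For $n=N,\ldots,1$, let $U_n$ consist of $A_{n+1}$ and all sites that can be reached from $A_{n+1}$ by a path whose sites, apart from the first, lie in $\cB(t_n)$. Then set $A_n\doteq U_n\cup\partial U_n$. By construction,
\begin{equation}\label{eq-bdry}
 A_{n+1}\subseteq U_n\subseteq A_n\qquad\mbox{and}\qquad\partial U_n\cap\cB(t_n)=\emptyset.
\end{equation}

\begin{lemma}{\bf (Finite Speed)}\label{lem-speed}
There exist $C,\gamma_0\in(0,\infty)$ such that the probability that $A_1$ contains a site at distance at least $r$ from $A$ is at most $|A|C^Ne^{-\gamma_0r}$.
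\end{lemma}

\begin{proof}
Let $m=2\Lambda+1$. We first check that if $n'\ge n+m$, then the time intervals that determine $\cB(t_n)$ and $\cB(t_{n'})$ do not overlap. With $u=t_{n'}\wedge1$, this amounts to $t_{n'}-t_{n+1}\ge u/2$. That is clear if $t_{n+1}\le u/2$. Otherwise, there are at least $2\Lambda$ steps between $t_{n+1}$ and $t_{n'}$, each of length at least $u/(4\Lambda)$. Consequently, if $F_n$ is an event determined by $\cB(t_n)$, then the events within each residue class modulo $m$ are independent, and H\"older's inequality gives
\[ \P(F_1\cap\cdots\cap F_N)\le\prod_n\P(F_n)^{1/m}. \]

If $i_1\in A_1$, there exist $i_2,\ldots,i_{N+1}$, with $i_{N+1}\in A$, such that the following holds for each $n$. With $\ell_n=d(i_n,i_{n+1})$, the set $\cB(t_n)$ contains a self-avoiding path of $(\ell_n-1)^+$ sites starting in $B(i_{n+1},1)$. For fixed sites, this event has probability at most $2^{1-\ell_n}$ by (S2). If $d(i_1,A)\ge r$, then $\sum_n\ell_n\ge r$. Summing over the sites, we bound the required probability by
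\[ |A|e^{-\gamma_0r}\Big(\sum_{\ell\ge0}\Phi(\ell)2^{(1-\ell)/m}e^{\gamma_0\ell}\Big)^N. \]
The series converges for $\gamma_0=(\log2)/(2m)$.
\end{proof}

\subsection{Proof of Theorem \ref{th-main2}}\label{subs-pf2}

The set $U_n$ depends on the noise after time $t_n$. The next lemma shows that finite-dimensional uniqueness can nevertheless be applied on it. Given a time $s$ and a path $x$ with $x(0)=0$, let $X\oplus x$ be the path that agrees with $X$ on $[0,s]$ and equals $X(s)+x(\cdot-s)$ afterwards.

\begin{lemma}{\bf (Isolated Subsystems)}\label{lem-iso}
Consider an SRBM on $I$, a finite set $U\subseteq I$ and times $0\le s<t$. Let $E$ be a Borel set of paths on $[0,t]$ such that, a.s.\ on $\{X\in E\}$, $Y_j([s,t])=0$ for all $j\in\partial U$. Then the conditional law given $\cF_s$ of
\[ \big(X(s+\cdot)-X(s),\,Y_U(s+\cdot)-Y_U(s)\big)\quad\mbox{on }[0,t-s] \]
a.s.\ agrees with $\Q^U_{Z_U(s)}$ on the set $\{(x,y):X\oplus x\in E\}$.
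\end{lemma}

\begin{proof}
Define the stopping time
\[ \tau\doteq t\wedge\inf\{u\ge s:Y_j(u)>Y_j(s)\mbox{ for some }j\in\partial U\}. \]
On $[s,\tau]$, the coordinates in $U$ solve the SP on $U$. Enlarge the probability space by a sample $(X',Y')$ from $\Q^U_{Z_U(\tau)}$ that is conditionally independent of everything else, given $Z_U(\tau)$. Let $(\tilde X,\tilde Y)$ follow $(X,Y_U)$ up to time $\tau$, and the increments of $(X',Y')$ afterwards. Concatenation at a stopping time preserves the martingale property \cite[Theorem 6.1.2]{strvar}, so $\tilde X$ is a Brownian motion for the concatenated filtration. Given $\cF_s$, the increments of $(\tilde X,\tilde Y)$ after time $s$ thus define an SRBM on $U$. Their conditional law is therefore $\Q^U_{Z_U(s)}$.

On $\{X\in E\}$ we have $\tau=t$ a.s., so $(\tilde X,\tilde Y)=(X,Y_U)$ on $[0,t]$. In particular, $\{X\in E\}\subseteq\{\tilde X\in E\}$ up to a null set. Since $X$ and $\tilde X$ have the same law, these two events a.s.\ coincide. This proves the lemma.
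\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main2}]
{\em Property 1.} We may assume $T\ge1$, and also $r\ge2$, since the bound is otherwise trivial for large $C$. It suffices to compare the laws of $(X,Y_A)$. Indeed, $Z_A$ is a function of $X$ and $Y_{A\cup\partial A}$, and replacing $A$ by $A\cup\partial A$ only changes the constants.

For $s\in(0,1]$ to be chosen below, construct the times and sets of Section \ref{subs-speed}, and let
\[ E_0\doteq\{2H_j([0,s])<a\mbox{ for all }j\in\partial I\}. \]
On $E_0$, both SRBMs satisfy $Y_j(s)=0$ for $j\in\partial I$. For the SRBM on $V$ this follows from (\ref{eq-lower}), and for the SRBM on $I$ it holds by definition.

Fix a possible value of the sequence $(U_N,\ldots,U_1)$ for which $A_1\subseteq I$, so that the sets $A_n$ are now deterministic. The event that this value occurs is $E_1\cap\cdots\cap E_N$, where $E_n$ is the event that the construction applied to $A_{n+1}$ and $\cB(t_n)$ produces $U_n$. Each $E_n$ is determined by $X$ on $[0,t_{n+1}]$. We claim that for $0\le n\le N$, the law of $(X,Y_{A_{n+1}})$ on $[0,t_{n+1}]$, restricted to $E_0\cap\cdots\cap E_n$, is the same for both SRBMs.

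For $n=0$, this follows from Lemma \ref{lem-iso} with $U=I$ on the interval $[0,t_1]$. Suppose it holds for $n-1$. Since $A_n=U_n\cup\partial U_n$, the vector $Z_{U_n}(t_n)$ is the same function of $X(t_n)$ and $Y_{A_n}(t_n)$ for both SRBMs. On $E_n$, (\ref{eq-bdry}) and Lemma \ref{lem-sparse} show that $Y_j$ is constant on $[t_n,t_{n+1}]$ for $j\in\partial U_n$. By Lemma \ref{lem-iso}, on $E_n$ both processes $(X,Y_{U_n})$ are continued from time $t_n$ by the same kernel. As $A_{n+1}\subseteq U_n$, the claim follows.

Summing over the sequences, we find that the two laws of $(X,Y_A)$ on $[0,t_{N+1}]$ agree on the event $E_0\cap\{A_1\subseteq I\}$. By Lemmas \ref{lem-exp} and \ref{lem-speed}, the complement of this event has probability at most
\[ |\partial I|\exp\Big(C_0-\frac a{2\sigma\sqrt s}\Big)+|A|C^Ne^{-\gamma_0r}. \]
Now choose
\[ \sqrt s=\frac a{2\sigma(r+\log(3+|\partial I|))}. \]
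The first term is then at most $e^{C_0-r}$. By (\ref{eq-N}), the second is at most $|A|e^{CT}s^{-C}e^{-\gamma_0r}$. Absorbing the power of $r$ into the exponential, we obtain (\ref{eq-local}) with $\gamma=\gamma_0/2$.

{\em Property 2.} Fix $A$ and $T$, and let $\varepsilon<\gamma/C$, with the constants of (\ref{eq-local}). For the sets $I$ in the definition of a shielded state, we have $a=e^{-\varepsilon r}$, $\log(3+|\partial I|)=O(r)$ and $d(A,V\setminus I)\ge r-\max_{i\in A}d(o,i)$. The bound just proved for $(X,Y_A)$ therefore tends to zero along a sequence of such sets. Hence all SRBMs on $V$ starting from $z$ have the same law.

{\em Property 3.} Fix a rational $t>0$. By (S2) and the Borel--Cantelli lemma, a.s.\ for all large $r$, the set $\cB(t)$ contains no self-avoiding path of $r$ sites starting in $B(o,r+1)$. Let $I$ consist of $B(o,r)$ and the sites reached from it through $\cB(t)$. Then $I\subseteq B(o,2r)$, and Lemma \ref{lem-sparse} gives $Z_j(u)\ge\sqrt{\delta(t)}$ for $j\in\partial I$ and $u\in[t,t+\delta(t)]$. Thus $Z(u)$ is shielded on this interval. These intervals cover $(0,\infty)$.

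The set of shielded states is Borel. On this set the unique law is Borel in $z$, being the weak limit of $\Q_z^{B(o,n)}$ by Theorem \ref{th-limit}. Given the past at a finite stopping time $\tau$, the future is an SRBM starting from the shielded state $Z(\tau)$. Property 2 now gives the strong Markov property.

{\em Property 4.} By the Yamada--Watanabe theorem \cite{kur07}, under $\Q^U_z$ the process $Y$ is an adapted function of $X$. Since $\Q_z^U$ is a Borel kernel, this function can be chosen jointly measurable in $(z,X)$. The induction used for property 1 then shows that, on $E_0\cap\{A_1\subseteq I\}$, the path of $Y_A$ on $[0,T]$ is a function of $X$ that does not depend on the chosen solution. As in property 2, the probability of this event can be made arbitrarily close to one. Hence $Y$ is a.s.\ a fixed function of $X$. It is adapted to the completed filtration of $X$, because the increments of $X$ after time $t$ are independent of $\cF_t$.
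\end{proof}

\begin{remark}
If $\mu=0$ and $T\ge1$, Brownian scaling reduces the horizon $T$ to $1$ and replaces $a$ by $a/\sqrt T$. The factor $e^{CT}$ in (\ref{eq-local}) can then be replaced by $T^C$. Without drift, the radius of dependence thus grows at most logarithmically in time.
\end{remark}

\section{Construction of Two Distinct Solutions}\label{sec-non}

In this section we prove Theorem \ref{th-main3}. We take $\nu=2$, since for larger $\nu$ the construction can be repeated on each parallel plane. In Section \ref{subs-net} we define the matrix and two solutions. In Section \ref{subs-pf3} we distinguish them by comparison with a cellular automaton.

\subsection{A Feedforward Network}\label{subs-net}

Let $\eta\in(0,1/2)$ and an integer $p\ge4$ be parameters, and set
\[ K\doteq3\eta^{-4},\quad\beta\doteq K\eta^{-2},\quad a_1\doteq(1,0),\quad a_2\doteq(0,1),\quad a_3\doteq(2,2). \]
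For $x\in\Z^2$, the \emph{cell} $x$ consists of the four sites $[x,k]\doteq px+(k,0)$, $0\le k\le3$. We call $[x,0]$ the main site and the other three the gates. Define sets of \emph{inputs} by
\[ \mathrm{In}[x,0]\doteq\{[x,1],[x,2],[x,3]\},\qquad\mathrm{In}[x,k]\doteq\{[x+a_l,0]:l\ne k\},\quad k=1,2,3. \]
Sites outside the cells have no inputs and will be ignored. Let $R_{ii}=1$, let $R_{ij}=\beta$ for $j\in\mathrm{In}(i)$, and let all other entries vanish.

Since its entries are non-negative, $R$ is uniformly completely-$\cS$ with constant $1$. The input relation has no cycles, so each finite $R_I$ is triangular after reordering. The SP on $I$ is therefore solved by successive applications of the one-dimensional Skorokhod map. This proves property 1 of Theorem \ref{th-main3}.

By the explicit formula for the one-dimensional map, properties 1--3 of the SP on $V$ are equivalent to the fixed point equation $Y=\Psi(Y)$, where
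\[ \Psi(Y)_i(t)\doteq\sup_{u\le t}\Big(-z_i-X_i(u)-\beta\sum_{j\in\mathrm{In}(i)}Y_j(u)\Big)^+. \]
The map $\Psi$ reverses order. For non-negative, non-decreasing $Y$, it satisfies
\begin{equation}\label{eq-psi}
 \Psi(Y)_i(t)\le M_i(t)\doteq\sup_{u\le t}(-X_i(u)),\qquad\Psi(Y)_i(J)\le D_i(J).
\end{equation}
Let $G$ be the part of $\Psi$ that computes the gates from the main sites, and let $F$ be the part that computes the main sites from the gates. Define
\[ u^0\doteq F(0),\quad u^{m+1}\doteq F(G(u^m)),\qquad g^0\doteq G(0),\quad g^{m+1}\doteq G(F(g^m)). \]
Both sequences decrease. By (\ref{eq-psi}), each coordinate converges uniformly on compact intervals. If $u^\infty$ and $g^\infty$ are the limits, then
\[ Y^+\doteq(u^\infty,G(u^\infty))\qquad\mbox{and}\qquad Y^-\doteq(F(g^\infty),g^\infty) \]
are fixed points of $\Psi$ that are adapted to the filtration of $X$. They a.s.\ satisfy property 4 of the SP, by (\ref{eq-psi}). They therefore define two SRBMs $Z^+$ and $Z^-$.

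For $n\in\Z$, let $t_n\doteq K^{2n}$. We say that a non-decreasing function $y$ is \emph{on} at $n$ if $y(t_n)\ge\eta K^n$, and \emph{off} at $n$ if $y(t_n)\le K^{n-2}/\eta$. The pair $(i,n)$ is \emph{regular} if
\[ 3\eta K^n\le M_i(t_n)\le K^n/\eta. \]
The next lemma shows that at regular pairs each site acts as a logical NOR gate. A cell then computes the majority of three other cells.

\begin{lemma}{\bf (Switching Rules)}\label{lem-nor}
Let $Y$ be non-negative and non-decreasing.
\begin{enumerate}
\item Suppose $(i,n-2)$, $(i,n-1)$ and $(i,n)$ are regular. If some input of $i$ is on at $n-2$ and some input of $i$ is on at $n-1$, then $\Psi(Y)_i$ is off at $n$.
\item Suppose $(i,n)$ is regular and $z_i\le\eta K^n$. If all inputs of $i$ are off at $n$, then $\Psi(Y)_i$ is on at $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, for $m\in\{n-2,n-1\}$ and $u\in[t_m,t_{m+1}]$, we have
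\[ -X_i(u)\le K^{m+1}/\eta=\beta\eta K^m\le\beta\sum_{j\in\mathrm{In}(i)}Y_j(u). \]
Hence $\Psi(Y)_i(t_n)\le M_i(t_{n-2})\le K^{n-2}/\eta$. In the second case,
\[ \Psi(Y)_i(t_n)\ge3\eta K^n-\eta K^n-3\beta K^{n-2}/\eta=\eta K^n.\qedhere \]
\end{proof}

Let $\mathcal E\subseteq\Z^2\times\Z$ be the set of $(x,n)$ for which some pair $(i,m)$ is not regular, where $m\in\{n-2,n-1,n\}$ and $i$ lies in one of the cells $x$, $x+a_1$, $x+a_2$, $x+a_3$.

\begin{lemma}\label{lem-err}
For every $\varepsilon>0$, the set $\mathcal E$ is $\varepsilon$-sparse if $\eta$ is small enough, whatever the value of $p$.
\end{lemma}

\begin{proof}
The set $\mathcal E$ is a union of $48$ preimages of the set of irregular pairs under injective maps. By (S1), it suffices to treat the latter set. With suprema over $u\in[t_{n-1},t_n]$, define
\[ \zeta_{i,n}\doteq K^{-n}\sup|X_i(u)-X_i(t_{n-1})|,\qquad\zeta'_{i,n}\doteq K^{-n}\sup[X_i(t_{n-1})-X_i(u)], \]
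and let $\bar\zeta_{i,n}\doteq\sum_{k\ge0}K^{-k}\zeta_{i,n-k}$. The pairs $(\zeta_{i,n},\zeta'_{i,n})$ are i.i.d., and
\[ \zeta'_{i,n}-\bar\zeta_{i,n-1}/K\le K^{-n}M_i(t_n)\le\bar\zeta_{i,n}. \]
Since $1/(K\eta)\le\eta$, an irregular pair satisfies $\zeta'_{i,n}<4\eta$, or $\bar\zeta_{i,n-1}>1/\eta$, or $\bar\zeta_{i,n}>1/\eta$. By independence and the reflection principle, the first condition defines an $O(\eta)$-sparse set.

For a finite set $S$, the sum of $\bar\zeta$ over $S$ has the form $\sum c_{i,m}\zeta_{i,m}$, with $0\le c_{i,m}\le2$ and $\sum c_{i,m}\le2|S|$. By independence and Jensen's inequality, its exponential has expectation at most $(\E e^{2\zeta})^{|S|}$. Moreover, $\E e^{2\zeta}$ is bounded uniformly in $\eta$. Each of the other two conditions therefore defines an $O(e^{-1/\eta})$-sparse set. Another application of (S1) completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th-main3}}\label{subs-pf3}

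We use the stability theorem for monotone binary automata with memory \cite[Theorems 5 and 6]{too}, in the following form.

\begin{theorem}{\bf (Toom)}\label{th-toom}
Let $\mathcal U_1,\ldots,\mathcal U_q$ be finite non-empty subsets of $\Z^2\times\{-1,-2,\ldots\}$. Suppose the convex cones that they generate in $\R^3$ have only the origin in common. Then for every $\varepsilon'>0$ there exists $\varepsilon>0$ with the following property. Let $\mathcal E$ be $\varepsilon$-sparse and let $n_0\in\Z$. For $v=(x,n)$, define $\xi(v)=0$ if $n<n_0$, and otherwise
\[ \xi(v)=\max\Big(\ind_{\mathcal E}(v),\ \min_k\max_{w\in\mathcal U_k}\xi(v+w)\Big). \]
Then $\P(\xi(v)=1)\le\varepsilon'$ for every $v$.
\end{theorem}

We apply the theorem with
\[ \mathcal U_k\doteq\{(a_l,-1),(a_l,-2):l\ne k\},\qquad k=1,2,3. \]
The section of the $k$th cone at height $-1$ is the convex hull of $\{a_l,a_l/2:l\ne k\}$. The sections for $k=1$ and $k=2$ lie on opposite sides of the diagonal, and they meet only in the segment from $(1,1)$ to $(2,2)$. The section for $k=3$ lies in $\{x_1+x_2\le1\}$. The hypothesis on the cones is thus satisfied.

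By Lemma \ref{lem-err}, we can fix $\eta$ so that $\P(\xi(v)=1)\le1/10$ for all $v$ and $n_0$. Then fix $p\ge4$ with $e^{\lambda p}\ge K^3$. This determines $R$. Given $z$ as in Theorem \ref{th-main3}, there exists $r_0$ such that $z_{[x,k]}\le\eta K^n$ for all $k$ whenever $(x,n)$ belongs to
\[ \mathcal K\doteq\{(x,n):x\in\Z_+^2,\ |x|\ge r_0,\ n\ge-2|x|\}. \]
Note that $\mathcal K+\mathcal U_k\subseteq\mathcal K$ for each $k$.

\medskip\noindent
{\em Claim.} If $(x,n)\in\mathcal K$, $n\ge n_0+2m$ and $\xi(x,n)=0$, then $u^m_{[x,0]}$ is on at $n$, and $g^m_{[x,k]}$ is on at $n$ for some $k\in\{1,2,3\}$.

\medskip
For $m=0$, the claim follows from Lemma \ref{lem-nor}(2), since $(x,n)\notin\mathcal E$. Suppose it holds for $m$, and let $(x,n)$ satisfy its hypotheses for $m+1$. Then $(x,n)\notin\mathcal E$, and $\xi$ vanishes on $(x,n)+\mathcal U_k$ for some $k$. The induction hypothesis applies at those four points.

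First, for both $l\ne k$, the function $u^m_{[x+a_l,0]}$ is on at $n-2$ and at $n-1$. Every gate of the cell $x$ has at least one of these two main sites as an input. By Lemma \ref{lem-nor}(1), all three gates of the cell $x$ are off at $n$ in $G(u^m)$. By Lemma \ref{lem-nor}(2), $u^{m+1}_{[x,0]}$ is on at $n$.

Second, for both $l\ne k$, the cell $x+a_l$ has in $g^m$ a gate that is on at $n-2$ and a gate that is on at $n-1$. By Lemma \ref{lem-nor}(1), both inputs of $[x,k]$ are off at $n$ in $F(g^m)$. By Lemma \ref{lem-nor}(2), $g^{m+1}_{[x,k]}$ is on at $n$. This proves the claim.

Now fix $x\in\Z_+^2$ with $|x|\ge r_0$, and take $n=0$ and $n_0=-2(m+1)$. The induction step shows that, with probability at least $9/10$,
\[ \max_{1\le k\le3}G(u^m)_{[x,k]}(1)\le K^{-2}/\eta\qquad\mbox{and}\qquad\max_{1\le k\le3}g^{m+1}_{[x,k]}(1)\ge\eta. \]
These events decrease in $m$. With probability at least $9/10$, the first inequality therefore holds for the gates of $Y^+$ and the second for the gates of $Y^-$. On that event, the main site $i=[x,0]$ satisfies
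\[ Z_i^+(1)\le X_i(1)+M_i(1)+2\eta\qquad\mbox{and}\qquad Z_i^-(1)\ge X_i(1)+\beta\eta. \]
Since $\beta\eta>96$ and $\P(\sup_{u\le1}|X_i(u)|>10)<1/10$, we conclude that
\[ \P(Z_i^+(1)\le21)\ge4/5\qquad\mbox{and}\qquad\P(Z_i^-(1)\ge86)\ge4/5. \]
Thus $Z^+$ and $Z^-$ have different laws, and Theorem \ref{th-main3} is proved. \qed

\begin{thebibliography}{99}

\bibitem{aizbar} M. Aizenman and D.~J. Barsky. Sharpness of the phase transition in percolation models. {\em Comm. Math. Phys.} 108, 1987.

\bibitem{ata} R. Atar. High-dimensional limits for reflected Brownian motion in the orthant. arXiv:2605.01958, 2026.

\bibitem{banbro} S. Banerjee and B. Brown. Dimension-free local convergence and perturbations for reflected Brownian motions. arXiv:2009.12937, 2020.

\bibitem{bbr} S. Banerjee, A. Budhiraja and P. Rudzis. Strong existence, pathwise uniqueness and chains of collisions in infinite Brownian particle systems. arXiv:2501.07840, 2025.

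\bibitem{basbur} R.~F. Bass and K. Burdzy. Pathwise non-uniqueness for Brownian motion in a quadrant with oblique reflection. arXiv:2405.06144, 2024.

\bibitem{berelk} A. Bernard and A. El Kharroubi. R\'egulations d\'eterministes et stochastiques dans le premier ``orthant'' de $\R^n$. {\em Stochastics Stochastics Rep.} 34, 1991.

\bibitem{cpw1} L.~T. Clarke, G. Pang and R. Wu. Growing open Markovian Jackson networks: fluid limit and infinite-dimensional Skorokhod problem. arXiv:2605.16868, 2026.

\bibitem{cpw2} L.~T. Clarke, G. Pang and R. Wu. An infinite-dimensional Skorokhod problem with a diagonalization approach. arXiv:2610.03541, 2026.

\bibitem{comtho} J.~M. Combes and L. Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. {\em Comm. Math. Phys.} 34, 1973.

\bibitem{cot} R.~W. Cottle. Completely-$Q$ matrices. {\em Math. Programming} 19, 1980.

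\bibitem{dupish} P. Dupuis and H. Ishii. On Lipschitz continuity of the solution mapping to the Skorokhod problem, with applications. {\em Stochastics Stochastics Rep.} 35, 1991.

\bibitem{har} T.~E. Harris. Nearest-neighbor Markov interaction processes on multidimensional lattices. {\em Adv. Math.} 9, 1972.

\bibitem{harrei} J.~M. Harrison and M.~I. Reiman. Reflected Brownian motion on an orthant. {\em Ann. Probab.} 9, 1981.

\bibitem{kur91} T.~G. Kurtz. A control formulation for constrained Markov processes. In {\em Mathematics of Random Media}, Lectures in Appl. Math. 27, Amer. Math. Soc., 1991.

\bibitem{kur07} T.~G. Kurtz. The Yamada--Watanabe--Engelbert theorem for general stochastic equations and inequalities. {\em Electron. J. Probab.} 12, 2007.

\bibitem{ram} K. Ramanan. Reflected diffusions defined via the extended Skorokhod map. {\em Electron. J. Probab.} 11, 2006.

\bibitem{reiwil} M.~I. Reiman and R.~J. Williams. A boundary property of semimartingale reflecting Brownian motions. {\em Probab. Theory Related Fields} 77, 1988.

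\bibitem{sar} A. Sarantsev. Infinite systems of competing Brownian particles. {\em Ann. Inst. Henri Poincar\'e Probab. Stat.} 53, 2017.

\bibitem{strvar} D.~W. Stroock and S.~R.~S. Varadhan. {\em Multidimensional Diffusion Processes}. Springer, 1979.

\bibitem{tan} H. Tanemura. A system of infinitely many mutually reflecting Brownian balls in $\R^d$. {\em Probab. Theory Related Fields} 104, 1996.

\bibitem{taywil} L.~M. Taylor and R.~J. Williams. Existence and uniqueness of semimartingale reflecting Brownian motions in an orthant. {\em Probab. Theory Related Fields} 96, 1993.

\bibitem{too} A.~L. Toom. Stable and attractive trajectories in multicomponent systems. In {\em Multicomponent Random Systems}, Adv. Probab. Related Topics 6, Dekker, 1980.

\bibitem{wil} R.~J. Williams. An invariance principle for semimartingale reflecting Brownian motions in an orthant. {\em Queueing Systems} 30, 1998.

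\end{thebibliography}

\end{document}
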